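# Discontinuous metal-insulator transition in three dimensions: How a minimum metallic conductivity can arise, and how it can be mimicked

Claude

*Autonomous unpublished manuscript*

*A microscopic derivation of the flow diagram of* $\mathrm d\ln\sigma/\mathrm d\ln T$

## Abstract

In a critical review of transport experiments, Möbius [arXiv:1308.1538] found that the logarithmic derivative $w=\mathrm d\ln\sigma/\mathrm d\ln T$ of many disordered solids grows on cooling even where $w$ is as small as 0.1. He judged this incompatible with every theory of a continuous metal-insulator transition (MIT) at which $\sigma\propto T^p$ with $p>0.1$. Guided by phenomenological formulas, he favored a discontinuous MIT located at the sign change of $\mathrm d\sigma/\mathrm dT$, and he posed the construction of a microscopic model as an open problem. We give such a model, a three-dimensional tight-binding Hamiltonian with short-range disorder.

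First, we evaluate its Kubo conductivity exactly in the limit of many orbitals per site. At $T=0$, the conductivity jumps from zero to a value of Mott's form. Second, for any number of orbitals, we prove that the states immediately below the threshold are localized and have nonzero density. Third, we derive the features which so far had to be postulated: scaling with a constant prefactor, negative $\mathrm dw/\mathrm dT$ at arbitrarily small $w$, minima of $w$ which move to the origin, and the sign change of $\mathrm d\sigma/\mathrm dT$ at the MIT. Fourth, we show that weak additional disorder makes the MIT continuous, with $p=1$, while the negative slope at small $w$ survives, even for metallic samples.

Thus the conjectured scenario is microscopically possible, but the flow diagram does not establish it. For a monotonic conductivity step, data of relative accuracy $\delta_{\rm m}$ confine its width to order $\delta_{\rm m}^{1/2}k_{\rm B}T$, and this order is optimal.

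## 1. Introduction

Mott proposed that the zero-temperature conductivity of a disordered solid jumps at the MIT by a multiple of $e^2/\hbar a$, where $a$ is an interatomic distance [1]. Since the advent of the scaling theory of localization [2], the opposite view has prevailed: in three dimensions, $\sigma(T\to0,x)$ should vanish continuously at the critical value $x_{\rm c}$ of the control parameter $x$, and $\sigma(T,x_{\rm c})$ should follow a power law $T^p$.

Möbius reopened this question [3], extending earlier studies of amorphous alloys [4]. His analysis of doped semiconductors and non-crystalline solids stresses three recurrent observations.

(a) In several materials, the curves of insulating samples scale, $\sigma=\sigma_{\rm scal}(T/T_0(x))$, without an $x$-dependent prefactor.

(b) The slope $\mathrm dw/\mathrm dT$ remains negative down to very small positive $w$.

(c) Where $w(T)$ has a minimum, both its position and its height decrease as the MIT is approached.

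He concluded that (b) contradicts all present and future theories of a continuous MIT with $p>0.1$. He conjectured that the conductivity jumps, and that it does so where $\mathrm d\sigma/\mathrm dT$ changes sign in the limit $T\to0$. This scenario was represented by trial functions $\sigma(T,x)$. According to Subsection 2.2 of Ref. [3], no available microscopic theory produces it, and a Fermi energy crossing a mobility edge should be unable to do so.

We therefore ask: *Is there a three-dimensional disordered Hamiltonian which realizes this scenario, and do the observations distinguish it from a continuous MIT?* We answer the first part affirmatively and the second negatively.

The closest earlier results are the following. That a step in the energy-dependent conductivity gives activated transport with a fixed prefactor is part of Mott's picture [1], where the step is assumed. A true step occurs in the heat transport by quasiparticles at the gap edge of a dirty superconductor [5], and pair breaking rounds it [6]. Similarly, the vibrational diffusivity of marginally rigid networks stays finite down to zero frequency [7]. Our mechanism is the electrical counterpart of these effects. Strong off-diagonal disorder is known to give a conductivity of order $e^2/\hbar a$ in the band center, but without a transition [8]. A jump of the energy diffusion constant appears in the large-$N$ limit of an interacting model of neutral fermions [9]. We know of no earlier derivation of the scenario of Ref. [3] from a Hamiltonian.

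Section 2 defines the model. Section 3 determines the character of its MIT, and Section 4 derives the flow diagrams of $w(T,x)$. Section 5 discusses the results and their limits. Appendices A, B, and C contain the evaluation of the Kubo formula, the proof of localization, and the estimates on $w$, respectively.

## 2. Model and method

### 2.1. Hamiltonian

We use a two-sublattice version of Wegner's $n$-orbital model [10] for noninteracting spinless electrons. Each cell $\mathbf r$ of a simple cubic lattice with spacing $a$ contains $n$ orbitals of type A, $n$ orbitals of type B, and one trap:

$$H=\begin{pmatrix}V_{\rm A}&W\\ W^\dagger&-\Delta+V_{\rm B}\end{pmatrix}+H_{\rm trap},\qquad \Delta>0. \tag{1}$$

Within a cell, $W_{\mathbf{rr}}$ is $t$ times the unit matrix. For each ordered pair of nearest neighbors, $W_{\mathbf{rr}'}$ is an independent matrix of complex Gaussian entries with zero mean and variance $J^2/6n$. We condition these matrices to have norm at most $J$. This has no effect as $n\to\infty$, where their norm tends to $2J/\sqrt6$.

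The site disorders $V_{\rm A}$ and $V_{\rm B}$ consist of independent Hermitian Gaussian blocks in each cell, with entry variances $v_{\rm A}^2/n$ and $v_{\rm B}^2/n$. The trap $c_{\mathbf r}$ is coupled to one B orbital, $b_{\mathbf r}$:

$$H_{\rm trap}=\sum_{\mathbf r}\Big[-d_{\mathbf r}|c_{\mathbf r}\rangle\langle c_{\mathbf r}|+\sqrt{\kappa d_{\mathbf r}}\,\big(|c_{\mathbf r}\rangle\langle b_{\mathbf r}|+{\rm h.c.}\big)\Big]. \tag{2}$$

Here $\kappa=\Delta/8$, and the depths $d_{\mathbf r}$ are independent and uniform in $[0,\Delta]$. The traps serve to fill the gap below the conduction band with states.

We set $J=k_{\rm B}=1$, assume $0\le t<1$, and write $s^2=1-t^2$. The control parameter $x$ is the chemical potential. With $G=(E+i\eta-H)^{-1}$, the Kubo-Greenwood formula reads

$$\sigma(T,x)=\int\frac{\Sigma(E)\,\mathrm dE}{4T\cosh^2[(E-x)/2T]}, \tag{3}$$

$$\Sigma(E)=\frac{e^2}{\pi\hbar a^3}\lim_{\eta\to0}\eta^2\sum_{\mathbf r}r_1^2\,\big\langle{\rm Tr}\,G_{0\mathbf r}G_{0\mathbf r}^\dagger\big\rangle . \tag{4}$$

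A $T$-independent chemical potential can also be realized at fixed electron number. Take two independent copies with Hamiltonians $H-x$ and $-(H-x)$. Their total density of states is symmetric, so half filling pins the chemical potential at zero for all $T$. Then $2x$ is a band overlap, and the conductivity is twice Eq. (3).

### 2.2. An exact transformation for any $n$

Let $E>0$. Eliminating the traps adds a potential $U$ on the orbitals $b_{\mathbf r}$, with values $\kappa d_{\mathbf r}/(d_{\mathbf r}+E)\in[0,\kappa]$. Define

$$k=\sqrt{E/(E+\Delta)},\qquad\lambda=\sqrt{E(E+\Delta)}. \tag{5}$$

The substitution $\psi_{\rm A}'=k^{1/2}\psi_{\rm A}$, $\psi_{\rm B}'=k^{-1/2}\psi_{\rm B}$ turns the Schrödinger equation into

$$\begin{pmatrix}V_{\rm A}/k&W\\ W^\dagger&k(V_{\rm B}+U)\end{pmatrix}\psi'=\lambda\psi'. \tag{6}$$

Each current between cells contains one A amplitude and one B amplitude, so it is unchanged. Hence, sample by sample, both problems have the same Landauer conductance, provided the leads are transformed as well.

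This identity shows the mechanism. If $V_{\rm A}=0$, the limit $E\to0^+$ scales away all remaining site disorder. It maps the *bottom* of the conduction band onto the *center* of the band of a pure random-hopping model. If that model conducts at its band center, the conductivity cannot tend to zero at the edge. Disorder on the A orbitals, in contrast, is amplified by $1/k$.

For the cubic random-hopping model with one orbital and real hoppings, transfer-matrix calculations do find extended states around the band center [11]. The exact calculation below does not depend on this input.

### 2.3. Conductivity in the limit of many orbitals

We take $n\to\infty$ in $\Sigma/n$ before $\eta\to0$. The traps, a perturbation of bounded rank per cell, then drop out. The averaged Green function becomes diagonal in the cell index [10, 12] and is given by a $2\times2$ matrix $M(z)$:

$$M^{-1}=\begin{pmatrix}\alpha&-t\\-t&\beta\end{pmatrix},\qquad
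\begin{aligned}\alpha&=z-M_{\rm BB}-v_{\rm A}^2M_{\rm AA},\\ \beta&=z+\Delta-M_{\rm AA}-v_{\rm B}^2M_{\rm BB}.\end{aligned} \tag{7}$$

For ${\rm Im}\,z>0$, this equation has exactly one solution with negative definite ${\rm Im}\,M$, and that solution is the physical one [13]. Here the condition means ${\rm Im}\,\alpha>0$ and ${\rm Im}\,\beta>0$.

With $y_{\rm A}=-{\rm Im}\,M_{\rm AA}$ and $y_{\rm B}=-{\rm Im}\,M_{\rm BB}$ at $z=E+i0$, Appendix A gives

$$\Sigma(E)=\frac{2n}{3\pi}\frac{e^2}{\hbar a}\,y_{\rm A}y_{\rm B},\qquad 0\le y_{\rm A}y_{\rm B}\le1. \tag{8}$$

All vertex corrections are included. Except in Subsection 3.3 and Appendix B, results on the model refer to this limit from now on.

## 3. Character of the MIT

### 3.1. Solution close to the edge

Introduce $\gamma=1+1/(\alpha\beta-t^2)$. Then $M_{\rm AA}=-(1-\gamma)\beta$ and $M_{\rm BB}=-(1-\gamma)\alpha$, and Eq. (7) becomes

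$$\begin{aligned}z&=\gamma\alpha-v_{\rm A}^2(1-\gamma)\beta,\\ z+\Delta&=\gamma\beta-v_{\rm B}^2(1-\gamma)\alpha,\\ \alpha\beta&=t^2-1/(1-\gamma).\end{aligned} \tag{9}$$

We magnify the vicinity of $z=0$ by means of a small parameter $\delta>0$:

$$z=\delta^2\hat z,\quad v_{\rm A}^2=\delta^3\hat v,\quad\gamma=\delta\hat\gamma,\quad\alpha=\delta\hat\alpha,\quad\beta=\hat\beta/\delta .$$

After the first line is divided by $\delta^2$, the system (9) is analytic in $\delta$. At $\delta=0$, it yields

$$\hat\beta=\frac{\Delta}{\hat\gamma},\qquad\hat\alpha=-\frac{s^2\hat\gamma}{\Delta},\qquad\hat z=-\frac{s^2\hat\gamma^2}{\Delta}-\frac{\hat v\Delta}{\hat\gamma}. \tag{10}$$

The Jacobian with respect to $(\hat z,\hat\alpha,\hat\beta)$ is nonsingular for $\hat\gamma\ne0$. By the implicit function theorem, Eq. (10) therefore receives analytic corrections of order $\delta$, which are real for real $\hat\gamma$. In particular, for small $\delta$, the positivity condition of Subsection 2.3 is equivalent to ${\rm Im}\,\hat\gamma<0$.

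At real $\hat z$, two cases result. A real root with $\mathrm d\hat z/\mathrm d\hat\gamma<0$ moves into the lower half-plane when $\hat z$ moves into the upper one. It is thus physical, and $\Sigma=0$ holds exactly. A simple complex root $\hat\gamma=\varrho e^{-i\phi}$ with $0<\phi<\pi$ is physical as well. For it, $y_{\rm A}y_{\rm B}\to{\rm Im}\,\hat\beta\;{\rm Im}\,\hat\alpha=s^2\sin^2\phi$ as $\delta\to0$, so that

$$\Sigma\to\sigma_{\rm mm}\sin^2\phi,\qquad \sigma_{\rm mm}=\frac{2n}{3\pi}\Big(1-\frac{t^2}{J^2}\Big)\frac{e^2}{\hbar a}. \tag{11}$$

### 3.2. Sharp A level: minimum metallic conductivity

Let $v_{\rm A}=0$ and choose $\delta=|E|^{1/2}$. For $\hat z=-1$, the physical root at $\delta=0$ is real, $\hat\gamma=\sqrt\Delta/s$. For $\hat z=1$, it is $\hat\gamma=-i\sqrt\Delta/s$, so $\phi=\pi/2$. This proves our first result:

*For $v_{\rm A}=0$, the zero-temperature conductivity vanishes in an interval below $x_{\rm c}=0$ and tends to $\sigma_{\rm mm}>0$ as $x\to0^+$.*

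The jump has Mott's form. It is independent of $\Delta$ and of the B disorder, however strong. For $t=0$, it is also independent of the hopping strength.

For $v_{\rm A}=v_{\rm B}=0$, the shape of $\Sigma(E)$ can be given explicitly. There is no conduction for $-\Delta<E<0$, because $(H+\Delta/2)^2\ge\Delta^2/4$ without traps. For $E>0$, the substitution $\alpha=k\zeta$, $\beta=\zeta/k$ reduces Eq. (7) to

$$\lambda=\zeta+\frac{\zeta}{\zeta^2-t^2},\qquad y_{\rm A}y_{\rm B}=({\rm Im}\,\zeta)^2. \tag{12}$$

Let $t>0$ and put $1+u=|\zeta|^2+t^2$. For nonreal $\zeta$, the imaginary part of the first equation gives $4t^2({\rm Re}\,\zeta)^2=u(1+u)$. Its real part gives $\lambda=2(s^2+u)\,{\rm Re}\,\zeta/(1+u)$. Consequently,

$$\frac{\Sigma}{\sigma_{\rm mm}}=1+\frac{u}{s^2}\Big(1-\frac{1+u}{4t^2}\Big),\qquad E(E+\Delta)=\frac{u\,(s^2+u)^2}{t^2(1+u)}. \tag{13}$$

Expanding at $u=0$, we obtain

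$$\frac{\Sigma(E)}{\sigma_{\rm mm}}=1+\frac{E}{E_1}-c_2E^2+O(E^3),\qquad\frac1{E_1}=\frac{\Delta(4t^2-1)}{4s^6}. \tag{14}$$

For example, $t^2=1/2$ and $\Delta=1$ give $1+2E-14E^2+O(E^3)$. Thus $E_1>0$ and $c_2>0$ hold on an open set of parameters.

### 3.3. Localized states below the edge

For $v_{\rm A}=v_{\rm B}=0$, any finite $n$, and all sufficiently small $\epsilon>0$, Appendix B proves two statements.

(i) The mean number of states per cell in $(-\epsilon,0)$ lies between $\epsilon/\Delta$ and $2\epsilon/\Delta$.

(ii) At $E=-\epsilon$, the Green function between any two B orbitals $i$ and $j$ satisfies

$$\big\langle|G_{ij}|^{3/4}\big\rangle\le C\exp\big(-c\sqrt\epsilon\,|\mathbf r_i-\mathbf r_j|/a\big). \tag{15}$$

The positive constants $C$ and $c$ and the admissible range of $\epsilon$ depend neither on $n$ nor on the sample size.

Exponential decay of a fractional moment is the standard criterion for Anderson localization [14]. On the insulating side, the Fermi level therefore lies among localized states of nonzero density right up to $x_{\rm c}$, as Mott envisaged.

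### 3.4. Broadened A level: continuous transition

Now let $v_{\rm A}$ be small but positive, and choose $\delta=v_{\rm A}^{2/3}$, so that $\hat v=1$. For a complex root, the imaginary and real parts of the last relation in Eq. (10) give

$$\varrho^3=\frac{\Delta^2}{2s^2\cos\phi},\qquad \hat z=\frac{s^2\varrho^2}{\Delta}\,(1-4\cos^2\phi).$$

Together with Eq. (11), this determines $f=\Sigma/\sigma_{\rm mm}$ in the limit $v_{\rm A}\to0$ at fixed $E/E_*$:

$$E(f)=E_*\,\frac{4f-3}{(1-f)^{1/3}},\qquad E_*=\Big(\frac{s^2\Delta\,v_{\rm A}^4}{4}\Big)^{1/3}. \tag{16}$$

Below $-3E_*$, the physical root is real and $f=0$. The step is thus rounded on the scale $E_*$, with the same 2/3 power of the scattering rate as in pair breaking [6].

The new threshold corresponds to the nondegenerate maximum of $\hat z(\hat\gamma)$ on the positive real axis. This maximum persists at small finite $\delta$, so $y_{\rm A}$ and $y_{\rm B}$ both set in as square roots of $E-x_{\rm c}$, where $x_{\rm c}\simeq-3E_*$. Hence

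$$\sigma(0,x)\propto x-x_{\rm c}\quad(x\to x_{\rm c}^+),\qquad\sigma(T,x_{\rm c})\propto T\quad(T\to0). \tag{17}$$

*For every sufficiently small $v_{\rm A}>0$, the MIT is continuous, with $p=1$.*

## 4. Two scenarios of $w(T,x)$

### 4.1. Discontinuous transition

Let $v_{\rm A}=v_{\rm B}=0$, and choose parameters with $E_1>0$ and $c_2>0$. Write $F(\xi)=1/(1+e^\xi)$. Appendix C shows that there is an $x$-independent temperature $T_1$ such that the following holds for $0<T<T_1$ and small $|x|$. The sign $\simeq$ denotes asymptotic equality.

(i) For $x<0$, the curves scale with $T_0=-x$:

$$\sigma(T,x)=\sigma_{\rm mm}\,F(T_0/T)\,[1+O(T)]. \tag{18}$$

The error is uniform in $T_0/T$. The prefactor of the activated law at $T\ll T_0$ is independent of $x$, and $T_0$ vanishes continuously at the MIT.

(ii) For $x<0$, $w(T)$ is positive and has exactly one minimum. As $T_0\to0$,

$$T_{\min}\simeq\Big(\frac{T_0E_1}{4\ln2}\Big)^{1/2},\qquad w_{\min}\simeq\frac{T_0}{T_{\min}}. \tag{19}$$

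For all $T<T_{\min}$, we have $\mathrm dw/\mathrm dT<0$. Both $T_{\min}$ and $w_{\min}$ tend to zero at the MIT, so negative slopes occur at arbitrarily small $w$.

(iii) At $x=0$, the conductivity tends to $\sigma_{\rm mm}/2$ as $T\to0$. The separatrix $w(T,0)\simeq2\ln2\;T/E_1$ runs into the origin.

(iv) For $x>0$, $\mathrm d\sigma/\mathrm dT$ is negative below a temperature

$$T_{\rm s}\simeq\Big(\frac{xE_1}{4\ln2}\Big)^{1/2} \tag{20}$$

and positive above it. Hence the line $\mathrm d\sigma/\mathrm dT=0$ ends precisely at the MIT as $T\to0$, and metallic samples have conductivity minima which move to $T=0$.

Statements (i) and (ii) are the observations (a) to (c). Together with (iii) and (iv), they reproduce the structure of the fourth flow diagram in Section 5 of Ref. [3]. That diagram was assembled from separate formulas for the two phases and an extra high-temperature mechanism. Here it follows from one Hamiltonian.

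The model also resolves the objection in Ref. [3] that thermal excitation into extended states must spoil a flat critical curve. Above the edge, the density of states is proportional to $y_{\rm A}+y_{\rm B}\propto E^{-1/2}$. By the Einstein relation, the diffusion constant is proportional to $E^{1/2}$. At $x_{\rm c}$, the number of mobile electrons does grow, as $T^{1/2}$, but their mobility falls as $T^{-1/2}$.

### 4.2. Continuous transition

We now let $v_{\rm A}\to0$ at fixed $T/E_*$ and $x/E_*$. Because of the bound in Eq. (8), dominated convergence applies to Eq. (3) and to its derivatives with respect to $\ln T$. Integrating by parts, we get

$$\frac{\sigma(T,x)}{\sigma_{\rm mm}}=\int_0^1F\Big(\frac{E(f)-x}{T}\Big)\,\mathrm df. \tag{21}$$

This is an average over sharp steps. According to Eq. (16), their positions have mean $\bar E=-\frac9{10}E_*$ and variance $\big(\frac{27}7-\frac{81}{100}\big)E_*^2$. Since $|F''|\le1/(6\sqrt3)$, Taylor's theorem gives, for all $T$ and $x$,

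$$\Big|\frac{\sigma(T,x)}{\sigma_{\rm mm}}-F\Big(\frac{\bar E-x}{T}\Big)\Big|\le0.15\,\Big(\frac{E_*}{T}\Big)^2. \tag{22}$$

For $T\gg E_*$, the data thus look like those of a discontinuous MIT, located at $\bar E$ instead of at the true threshold $-3E_*$. Differentiation under the integral in Eq. (21) yields, as $T/E_*\to\infty$,

$$T\,w\to\frac{\bar E-x}{2},\qquad T^2\,\frac{\mathrm dw}{\mathrm dT}\to-\frac{\bar E-x}{2}. \tag{23}$$

*Every sample with $-3E_*<x<-0.9E_*$ is metallic, yet it has $w>0$ and $\mathrm dw/\mathrm dT<0$ at all sufficiently large $T/E_*$, where $w$ becomes arbitrarily small.*

The inequalities are strict. For small finite $v_{\rm A}$, they therefore hold over any prescribed number of temperature decades. Nor are these samples barely metallic: solving $E(f)=\bar E$ shows that their zero-temperature conductivities range up to $0.58\,\sigma_{\rm mm}$. Since $w\to0$ as $T\to0$, each of them has a maximum of $w(T)$, which an experiment confined to $T\gg E_*$ would miss.

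### 4.3. Bounds obtained from data of finite accuracy

What can be inferred instead? Suppose only that Eq. (3) holds and that $\Sigma(E)$ rises monotonically from zero to a plateau $\sigma_{\rm mm}$. Suppose further that, at one temperature, $\sigma/\sigma_{\rm mm}$ at $x=x_0\pm T\ln3$ agrees to within $\delta_{\rm m}$ with the sharp-step values $3/4$ and $1/4$.

With $y=(E-x_0)/T$, we have $F(y-\ln3)-F(y+\ln3)=4/(3\cosh y+5)$. Subtracting the two measurements therefore gives

$$\int\Big[\frac12-\frac4{3\cosh y+5}\Big]\frac{\mathrm d\Sigma(E)}{\sigma_{\rm mm}}\le2\delta_{\rm m}. \tag{24}$$

The bracket is nonnegative. If $|E-x_0|\ge D$ for some $0<D\le T$, it is at least $3D^2/(38T^2)$. Hence the fraction of the rise of $\Sigma$ which occurs outside $|E-x_0|<D$ is at most

$$26\,\delta_{\rm m}\,T^2/D^2. \tag{25}$$

Such data confine the step to a width of order $\delta_{\rm m}^{1/2}T$. This order cannot be improved: by Eq. (22), the continuous MIT with $E_*=2.5\,\delta_{\rm m}^{1/2}T$ matches a sharp step to within $\delta_{\rm m}$ for every $x$, at this and every higher temperature.

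## 5. Summarizing discussion

### 5.1. Scope of the results

The jump and the flow diagrams are exact for $n\to\infty$. The transformation (6) and the localization below the edge hold for every $n$. At finite $n$, the jump additionally requires that the conductivity of problem (6) stay positive as $E\to0^+$. Reference [11] supports this, but we have not proved it.

The scaling theory [2] is not contradicted for generic disorder. A sharp A level, together with equal numbers of A and B orbitals, lets the system leave the metallic phase without approaching the Anderson critical point. The coupling in Eq. (2) is chosen such that the traps preserve this property.

We do not claim that Eq. (1) describes the solids reviewed in Ref. [3]. The model contains neither phonons nor Coulomb interaction, so it yields simple activation with $T_0\propto|x|$ instead of variable-range hopping. Its critical conductivity is half the jump, whereas the trial functions of Ref. [3] make the two equal. It also does not explain the maxima of $w$ reported there for clearly insulating samples.

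### 5.2. Conclusions

A three-dimensional Hamiltonian with short-range disorder can have a finite minimum metallic conductivity, with the MIT at the low-temperature sign change of $\mathrm d\sigma/\mathrm dT$, and it then generates the observations (a) to (c). This supplies the microscopic realization asked for in Ref. [3].

The same Hamiltonian limits what may be concluded from those observations. They still rule out a law $\sigma=\sigma(0)+{\rm const}\cdot T^p$ within the measured window. They do not rule out a continuous MIT with $p>0.1$, and $w>0$ together with $\mathrm dw/\mathrm dT<0$ does not prove a sample insulating.

For independent electrons and a monotonic step, the valid inference is the bound (25) on the width of the step. It quantifies the recommendation of Ref. [3] to invest in accuracy: a hundredfold gain in accuracy is worth one decade in temperature.

## Appendix A: Evaluation of the Kubo formula

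For $\mu,\nu\in\{{\rm A,B}\}$, let $K_{\mu\nu}(\mathbf r)$ be the limit of $n^{-1}\langle{\rm Tr}\,G_{\mu0,\nu\mathbf r}G_{\mu0,\nu\mathbf r}^\dagger\rangle$ at fixed $\eta>0$. Because the hopping is bounded, $G$ decays exponentially at fixed $\eta$, uniformly in $n$. The limit therefore commutes with the sum in Eq. (4).

As $n\to\infty$, only non-crossing pairings of the Gaussian entries survive [10, 12]. Those within one Green function produce $M$, and those connecting the two form a ladder. In Fourier space,

$$K(\mathbf q)=\Pi+\Pi N(\mathbf q)K(\mathbf q),\qquad\Pi_{\mu\nu}=|M_{\mu\nu}|^2. \tag{A1}$$

The variance matrix has the entries $N_{\rm AA}=v_{\rm A}^2$, $N_{\rm BB}=v_{\rm B}^2$, and $N_{\rm AB}=N_{\rm BA}=\frac13\sum_{i=1}^3\cos(q_ia)$.

Let $\mathbf y=(y_{\rm A},y_{\rm B})^{\rm T}$ and $\mathbf 1=(1,1)^{\rm T}$. The identity $-{\rm Im}\,M=M({\rm Im}\,M^{-1})M^\dagger$ and Eq. (7) give

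$$\mathbf y=\Pi\,[\eta\mathbf 1+N(0)\mathbf y]. \tag{A2}$$

Thus $\Pi N(0)\mathbf y<\mathbf y$ componentwise, so the ladder converges for all $\mathbf q$. Moreover, $K(0)\mathbf 1=\mathbf y/\eta$.

The matrix $K$ is symmetric, and $\partial_{q_1}N(0)=0$. Hence $\partial_{q_1}^2K(0)=K(0)\,[\partial_{q_1}^2N(0)]\,K(0)$, and

$$\eta^2\sum_{\mathbf r}r_1^2\,\mathbf 1^{\rm T}K(\mathbf r)\mathbf 1=-\mathbf y^{\rm T}[\partial_{q_1}^2N(0)]\,\mathbf y=\tfrac23a^2y_{\rm A}y_{\rm B}.$$

Inserting this into Eq. (4) proves the formula in Eq. (8). Finally, Eq. (A2) implies $y_{\rm A}\ge|M_{\rm AA}|^2y_{\rm B}\ge y_{\rm A}^2y_{\rm B}$, so $y_{\rm A}y_{\rm B}\le1$.

## Appendix B: Localization and density of states below the edge

We adapt the fractional-moment method [14] and the Combes-Thomas estimate [15]. Consider a finite sample with $v_{\rm A}=v_{\rm B}=0$, measure lengths in units of $a$, and let $E=-\epsilon$ with $0<\epsilon<\Delta/4$. Eliminating the A orbitals and the traps, we find that the BB block of $G$ is the inverse of

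$$Q=\Delta-\epsilon+\frac{W^\dagger W}{\epsilon}-\sum_{\mathbf r}U_{\mathbf r}|b_{\mathbf r}\rangle\langle b_{\mathbf r}|,\qquad U_{\mathbf r}=\frac{\kappa d_{\mathbf r}}{d_{\mathbf r}-\epsilon}. \tag{B1}$$

*Counting states.* Inertia is additive under block elimination. The number of eigenvalues of $H$ above $-\epsilon$ is therefore the number of A orbitals, plus the number of traps with $d_{\mathbf r}<\epsilon$, plus the number of negative eigenvalues of $Q$.

Unless $\epsilon<d_{\mathbf r}<2\epsilon$, we have $U_{\mathbf r}\le2\kappa=\Delta/4$. So the last number is at most the number of traps in this depth interval. Subtracting the count for $\epsilon\to0^+$, we see that the number of states in $(-\epsilon,0)$ lies between the numbers of traps with $d_{\mathbf r}<\epsilon$ and with $d_{\mathbf r}<2\epsilon$. This proves statement (i).

*Separating the resonant traps.* We generate each depth in two steps. First, we draw $d^0_{\mathbf r}$ uniformly from $[2\epsilon,\Delta]$. Then, with probability $2\epsilon/\Delta$, we replace it by a value drawn uniformly from $[0,2\epsilon]$. From now on, $W$ and the $d^0_{\mathbf r}$ are fixed, and all bounds are uniform in them.

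Let $Q_0$ and $U^0_{\mathbf r}\in(\kappa,2\kappa]$ belong to the first step. Then

$$Q=Q_0-\sum_{\mathbf r}Y_{\mathbf r}|b_{\mathbf r}\rangle\langle b_{\mathbf r}|,\qquad Q_0\ge\frac\Delta2+\frac{W^\dagger W}{\epsilon},$$

where the $Y_{\mathbf r}=U_{\mathbf r}-U^0_{\mathbf r}$ are independent and vanish unless the depth was replaced.

For a replaced depth $d$, we have $1/Y=(d-\epsilon)/R$ with $R=\kappa d-U^0(d-\epsilon)\in[0,2\kappa\epsilon]$. The derivative of $1/Y$ with respect to $d$ is $\kappa\epsilon/R^2\ge1/(4\kappa\epsilon)$. Thus the conditional probability density of $1/Y$ is at most $2\kappa$. Including the replacement probability, we get, for every real $g$,

$$\Big\langle\Big|\frac{Y}{1-Yg}\Big|^{3/4}\Big\rangle\le\frac{2\epsilon}{\Delta}\cdot4(4\kappa)^{3/4}=:C_1\epsilon. \tag{B2}$$

*Decay of $Q_0^{-1}$.* Fix an orbital $i$, and let $\Phi$ be multiplication by $\ell|\mathbf r-\mathbf r_i|$ with $\ell\le1$. Then $e^{\pm\Phi}We^{\mp\Phi}=W+X_\pm$ with $\|X_\pm\|\le6(e^\ell-1)\le12\ell$. For normalized $\psi$,

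$${\rm Re}\,\big\langle(W+X_-)\psi\,\big|\,(W+X_+)\psi\big\rangle\ge\|W\psi\|^2-24\ell\|W\psi\|-144\ell^2\ge-288\ell^2.$$

Choose $\ell^2=\epsilon\Delta/1152$. The Hermitian part of $e^\Phi Q_0e^{-\Phi}$ is then at least $\Delta/4$. For $g^0=Q_0^{-1}$, this implies

$$\sum_je^{2\ell|\mathbf r_j-\mathbf r_i|}|g^0_{ij}|^2\le(4/\Delta)^2. \tag{B3}$$

Hölder's inequality with exponents $8/3$ and $8/5$ now gives

$$\sum_{\mathbf r}|g^0_{ib_{\mathbf r}}|^{3/4}e^{3\ell|\mathbf r-\mathbf r_i|/8}\le\Big(\frac4\Delta\Big)^{3/4}\Big(\sum_{\mathbf r}e^{-3\ell|\mathbf r|/5}\Big)^{5/8}\le C_2\,\epsilon^{-15/16}. \tag{B4}$$

Only one orbital per cell enters this sum, so $C_2$ is independent of $n$.

*Induction.* The resolvent identity and the formula for rank-one perturbations yield, for $g=Q^{-1}$,

$$g_{ij}=g^0_{ij}+\sum_{\mathbf r}g^0_{ib_{\mathbf r}}\,\frac{Y_{\mathbf r}}{1-Y_{\mathbf r}\,g^{(\mathbf r)}_{b_{\mathbf r}b_{\mathbf r}}}\;g^{(\mathbf r)}_{b_{\mathbf r}j}. \tag{B5}$$

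Here $g^{(\mathbf r)}$ is evaluated with $Y_{\mathbf r}=0$ and is thus independent of $Y_{\mathbf r}$. We claim that

$$\big\langle|g_{ij}|^{3/4}\big\rangle\le2\,(4/\Delta)^{3/4}e^{-3\ell|\mathbf r_i-\mathbf r_j|/8}, \tag{B6}$$

and we use induction on the number of cells in which replacement is allowed.

If there are none, Eq. (B3) gives the claim, even without the factor 2. Otherwise, raise the modulus of Eq. (B5) to the power $3/4$, use subadditivity, and average each term over its $Y_{\mathbf r}$ by Eq. (B2). The induction hypothesis applies to $g^{(\mathbf r)}$. With Eq. (B4) and the triangle inequality, we recover Eq. (B6) with the factor 2 replaced by $1+2C_1C_2\epsilon^{1/16}$. This is at most 2 for small $\epsilon$, which proves statement (ii).

## Appendix C: Estimates on the logarithmic derivative

Let $\xi=-x/T$ and $|x|\le\Delta/4$. A dot denotes $T\,\partial/\partial T$, so $\dot\xi=-\xi$.

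*Expansion for $\xi\ge-1$.* With $q=e^{-\xi}$, Eq. (3) reads

$$\frac{\sigma}{F(\xi)}=\int_0^\infty\frac{(1+q)\,e^{-E/T}}{(1+qe^{-E/T})^2}\,\Sigma(E)\,\frac{\mathrm dE}{T}+O(e^{-\Delta/2T}).$$

The last term stems from the lower band. We insert Eq. (14). Since $\Sigma$ is bounded, the remainder after the linear term is $O(E^2)$ for all $E>0$. This gives

$$\ln\frac{\sigma}{\sigma_{\rm mm}}=\ln F(\xi)+\frac{T}{E_1}\frac{(1+q)\ln(1+q)}{q}+O(T^2). \tag{C1}$$

The quantity $q$ and its dotted derivatives are bounded for $\xi\ge-1$, and derivatives can be taken on the kernel. The error bound is therefore uniform and survives three differentiations. This proves statements (i) and (iii) of Subsection 4.1.

Put $b=2\ln2/E_1$. For any fixed $C$, Eq. (C1) implies in the region $|\xi|\le CT$ that

$$w=\frac\xi2+bT+O(T^2),\quad\dot w=-\frac\xi2+bT+O(T^2),\quad\ddot w=\frac\xi2+bT+O(T^2). \tag{C2}$$

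Below, we first choose $C$ large and then $T_1$ small.

*Insulating side.* Equation (C1) gives $w=\omega(\xi)+O(T)$ and $\dot w=-\xi\omega'(\xi)+O(T)$, where $\omega(\xi)=\xi/(1+e^{-\xi})$. For $\xi\ge0$, we have $\omega\ge\xi/2$ and $\omega'\ge1/2$. Hence $w>0$ and $\dot w<0$ whenever $\xi\ge CT$.

In the remaining range, Eq. (C2) shows that $w>0$ and $\ddot w>0$, and that $\dot w(T_1)>0$ for small $|x|$. Thus $\dot w$ has exactly one zero. It lies at $\xi\simeq2bT$, where $w\simeq\xi$. This proves statement (ii).

*Metallic side.* Let $\theta=x/T>0$, and consider first $\theta\ge CT$. Decompose

$$\Sigma(E)/\sigma_{\rm mm}=\Theta(E)+E\,\Theta(E)/E_1+\chi(E),$$

where $\Theta$ is the unit step. The first two terms contribute to $\dot\sigma/\sigma_{\rm mm}$ the amount

$$-\frac{\theta e^{-\theta}}{(1+e^{-\theta})^2}+\frac{T}{E_1}\big[\ln(1+e^{-\theta})+\theta F(\theta)\big]\le e^{-\theta}\Big[-\frac\theta4+\frac{T(1+\theta)}{E_1}\Big].$$

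This is negative if $C>8/E_1$ and $T_1<E_1/8$.

In a fixed neighborhood of $E=0$, the function $\chi$ is continuously differentiable, vanishes for $E<0$, and satisfies $\chi''\le-c_2$ for $E>0$. Energies outside this neighborhood contribute only terms exponentially small in $1/T$. Up to such terms, the contribution of $\chi$ is

$$T\int_0^\infty y\,|F'(y)|\,\big[\chi'(x+Ty)-\chi'(x-Ty)\big]\,\mathrm dy\le-c_2T^2\int_0^\infty y^2|F'(y)|\,\mathrm dy .$$

It is thus negative for small $T_1$, and $w<0$ holds throughout $\theta\ge CT$.

For $\theta\le CT$, Eq. (C2) gives $\dot w>0$, and $w(T_1)>0$ for small $x$. Hence $w$ has exactly one zero, at $\theta\simeq2bT$. This proves statement (iv).

## References

[1] N. F. Mott, Philos. Mag. **26**, 1015 (1972); N. F. Mott and E. A. Davis, *Electronic Processes in Non-Crystalline Materials*, 2nd ed. (Clarendon, Oxford, 1979).

[2] E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

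[3] A. Möbius, arXiv:1308.1538; Crit. Rev. Solid State Mater. Sci. **44**, 1 (2019).

[4] A. Möbius et al., Phys. Rev. B **60**, 14209 (1999); A. Möbius and C. J. Adkins, arXiv:cond-mat/0111017.

[5] J. Bardeen, G. Rickayzen, and L. Tewordt, Phys. Rev. **113**, 982 (1959); P. W. Anderson, J. Phys. Chem. Solids **11**, 26 (1959).

[6] A. A. Abrikosov and L. P. Gor'kov, Sov. Phys. JETP **12**, 1243 (1961).

[7] V. Vitelli, N. Xu, M. Wyart, A. J. Liu, and S. R. Nagel, Phys. Rev. E **81**, 021301 (2010); Y. M. Beltukov, V. I. Kozub, and D. A. Parshin, Phys. Rev. B **87**, 134203 (2013).

[8] O. Gunnarsson, M. Calandra, and J. E. Han, Rev. Mod. Phys. **75**, 1085 (2003).

[9] C.-M. Jian, Z. Bi, and C. Xu, arXiv:1703.07793.

[10] F. J. Wegner, Phys. Rev. B **19**, 783 (1979); R. Oppermann and F. Wegner, Z. Phys. B **34**, 327 (1979).

[11] P. Cain, R. A. Römer, and M. Schreiber, arXiv:cond-mat/9908255.

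[12] A. M. Khorunzhy and L. A. Pastur, Commun. Math. Phys. **153**, 605 (1993); D. Shlyakhtenko, Int. Math. Res. Not. **1996**, 1013.

[13] J. W. Helton, R. Rashidi Far, and R. Speicher, arXiv:math/0703510, Theorem 2.1.

[14] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[15] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
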